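\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\tg}{\blacklozenge^{\infty}}
\newcommand{\rd}{\Diamond^{*}}
\newcommand{\rb}{\Box^{*}}
\newcommand{\Lmu}{\mathcal L_\mu}
\newcommand{\Lt}{\mathcal L_{\blacklozenge^\infty}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\out}{\mathit{out}}
\newcommand{\cov}{\mathit{cov}}
\newcommand{\fin}{\mathit{fin}}
\newcommand{\lock}{\mathit{lock}}

\begin{document}
\title{The optimal size of translations into the universal tangle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Fern\'andez-Duque and Papafilippou showed that every formula of the topological $\mu$-calculus can be rewritten using only the derivative and a variant of the tangle operator. Their translation is doubly exponential, the known lower bounds are exponential, and they asked for the optimal size. We show that it is $2^{\Theta(n\log n)}$, over topological spaces as well as weakly transitive frames, whether one counts symbols or distinct subformulas. When symbols are counted, the same bound is optimal over transitive frames, over finite partial orders and over the real line.
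\end{abstract}

\section{Introduction}

Modal logic lets us reason about regions of space without quantifying over them. With $\Diamond$ read as the Cantor derivative, it speaks of limit points and boundaries, and fixed points add notions such as the perfect core of a set. The resulting \emph{topological $\mu$-calculus} is decidable, and its validities are those of the finite weakly transitive ({\sf wK4}) frames~\cite{BBF}.

Nested fixed points are hard to read, and in the spatial setting they can be avoided. Dawar and Otto~\cite{DO} proved that over finite transitive frames one operator suffices, the \emph{tangled derivative} $\Diamond^\infty$; see \cite{GH} for its spatial reading. Over arbitrary spaces this operator is too weak~\cite{BBF}, which led Gougeon~\cite{Gou} to introduce a stronger \emph{tangle} $\tg$. Fern\'andez-Duque and Papafilippou~\cite{FP} showed that $\tg$ captures the whole $\mu$-calculus over all topological spaces and all {\sf wK4} frames.

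The price is formula size. The translation of \cite{FP} bounds the image of a formula with $n$ symbols by $2^{(14n+1)2^{14n+6}}$. In the other direction, Fern\'andez-Duque and Iliev~\cite{FI} proved an exponential lower bound for the tangled derivative. More recently, Papafilippou and Fern\'andez-Duque~\cite{PF} obtained exponential lower bounds for eliminating fixed points over finite partial orders and finite strict partial orders, even with a primitive reflexive modality. Determining the optimal size was posed as an open problem in~\cite{FP}.

In this paper we show that the answer is $2^{\Theta(n\log n)}$, so that both the upper and the lower bounds can be improved. We give a translation of size $2^{O(n\log n)}$, and we exhibit formulas of size $O(n)$ every translation of which contains $n!$ distinct tangles. Thus sharing subformulas does not help. These formulas rely on non-transitive clusters, but a second argument shows that $2^{\Omega(n\log n)}$ symbols are already needed on partial orders, and hence on the real line.

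As in \cite{FP}, our translation evaluates a cluster from the formulas that hold above it, using final points in the sense of \cite{Fine,BBF}. Its recursion replaces modalities by constants, as does Sambin's construction of fixed points~\cite{Sam}. The savings come from a new estimate: a cluster in which only $d$ modalities are undecided can be evaluated using $n^{O(d+1)}$ cases. The bound for partial orders adapts two methods from Boolean complexity, Subbotovskaya's shrinkage~\cite{Sub} and Nechiporuk's counting of subfunctions~\cite{Nec}.

\subsection*{Layout}
Section~\ref{sec:prelim} recalls the two languages and the evaluation game. Section~\ref{sec:patterns} proves the estimate for a single cluster, and Section~\ref{sec:levels} uses it to build the translation. Section~\ref{sec:count} gives the matching lower bound and the main theorem. Section~\ref{sec:trans} treats transitive frames and the real line.

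\section{Preliminaries}\label{sec:prelim}

\begin{definition}
The languages $\Lmu$ and $\Lt$ are given, respectively, by
\begin{align*}
\varphi&::=\top\mid\bot\mid p\mid\neg p\mid x\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\Diamond\varphi\mid\Box\varphi\mid\mu x.\varphi\mid\nu x.\varphi,\\
\xi&::=\top\mid p\mid\neg\xi\mid\xi\wedge\xi\mid\Diamond\xi\mid\tg\Gamma,
\end{align*}
where $p$ is a constant, $x$ is a variable and $\Gamma$ is a finite nonempty multiset of formulas. We abbreviate $\rd\xi:=\xi\vee\Diamond\xi$ and $\rb\xi:=\xi\wedge\Box\xi$. The tangle means
\[
\tg\Gamma:=\nu x.\bigvee_{\xi\in\Gamma}\Big(\rd(\xi\wedge x)\wedge\bigwedge_{\eta\in\Gamma\setminus\{\xi\}}\Diamond(\eta\wedge x)\Big),
\]
where $\Gamma\setminus\{\xi\}$ omits one copy of $\xi$. The \emph{size} $|\xi|$ is the number of nodes in the syntax tree of $\xi$, after abbreviations other than $\tg$ are written out.
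\end{definition}

Formulas to be translated have no free variables. We use the usual semantics on Kripke frames $\la M,\sqsubset\ra$, and on topological spaces we read $\Diamond$ as the set of limit points. A frame is \emph{weakly transitive} if the reflexive closure $\sqsubseteq$ of $\sqsubset$ is transitive.

\begin{theorem}[\cite{BBF}]\label{thm:fmp}
A formula of $\Lmu$ is valid on all topological spaces iff it is valid on all weakly transitive frames, iff it is valid on all finite, irreflexive, weakly transitive frames.
\end{theorem}

Accordingly, until Section~\ref{sec:trans} all models are finite, irreflexive and weakly transitive. We write $w\prec v$ for $w\sqsubseteq v\not\sqsubseteq w$, and `maximal' refers to $\prec$. A \emph{cluster} is an equivalence class of the preorder $\sqsubseteq$. A \emph{clique} is a nonempty model in which $u\sqsubset v$ iff $u\neq v$; every nonempty subset of a cluster is a clique. The \emph{colour} of a point is the set of constants true at it, among those under consideration. We identify a set of colours with a propositional formula defining it.

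\begin{lemma}\label{lem:tangle}
Let $\Gamma=\{\xi_1,\dots,\xi_r\}$, where any two members are identical or mutually exclusive, and none is listed more than twice. Then $w\vDash\tg\Gamma$ iff there are distinct $u_1,\dots,u_r\sqsupseteq w$ in one cluster with $u_l\vDash\xi_l$ for all $l$.
\end{lemma}

\begin{proof}
Given such points, $\{v:v\sqsubseteq u_1\}$ is a post-fixed point, since each of its elements sees all but at most one $u_l$. Conversely, let $v\sqsupseteq w$ be maximal in the extension $X$ of $\tg\Gamma$. Each $\xi_l$ holds at some $u\sqsupseteq v$ in $X$, and $u$ lies in the cluster of $v$. If $\xi_l$ is listed twice, then $u$ has a successor in $X$ satisfying $\xi_l$, which is a second witness in that cluster. Different formulas have different witnesses by exclusivity.\qed
\end{proof}

We recall the \emph{evaluation game} of a formula $\varphi$ of size $n$. Its positions are pairs $(w,\alpha)$ of a point and a node of $\varphi$. Eloise owns the nodes $\vee,\Diamond$ and Abelard owns $\wedge,\Box$. The owner picks a child of $\alpha$, and at a modal node also replaces $w$ by a successor. Play passes from a binder to its child and from a variable to its binder. A literal, $\top$ or $\bot$ has no moves, and belongs to Eloise iff it is false at $w$. A player who cannot move loses. A binder with $k-1$ binders above it has \emph{priority} $2k$ if it is $\nu$ and $2k-1$ if it is $\mu$; other nodes have priority $2n$. Eloise wins an infinite play iff the least priority seen infinitely often is even.

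Parity games are positionally determined, and Eloise wins $(w,\alpha)$ iff $w\vDash\lfloor\alpha\rfloor$, where $\lfloor\alpha\rfloor$ results from $\alpha$ by recursively replacing free variables by their binding formulas~\cite{EJ}.

We also need signatures~\cite{SE,EJ,Jur}. Order $\mathbb N^{2n}$ lexicographically, with $\infty$ on top, and let $\geq_k$ compare only the first $k$ coordinates. Fix a player $J$ and a map $s$ from positions to $\mathbb N^{2n}\cup\{\infty\}$. A move $u\to v$, where $u$ has priority $k$, is \emph{good} if $s(u),s(v)$ are finite and $s(u)\geq_k s(v)$, strictly so if $k$ favours the opponent of $J$. An infinite play consisting of good moves is won by $J$.

\begin{lemma}\label{lem:sig}
In a finite parity game with priorities in $\{1,\dots,2n\}$ there is a map $s$, finite exactly on the positions won by $J$, such that at each of these positions some move is good if $J$ owns it, and all moves are good otherwise. We may take $s$ to be invariant under automorphisms of the game.
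\end{lemma}

\begin{proof}
Fix a positional strategy that wins throughout the winning region of $J$. If $k$ favours the opponent, let the $k$th coordinate of $s(u)$ be the largest number of times that $k$ occurs before any smaller priority in a play from $u$ following the strategy. This is finite, as otherwise the strategy would allow a losing cycle. Let the other coordinates be $0$. All moves allowed by the strategy are then good. Replacing $s(u)$ by its minimum on the orbit of $u$ preserves the stated property.\qed
\end{proof}

\section{Patterns}\label{sec:patterns}

In this section and the next, fix $\varphi\in\Lmu$ of size $n\geq2$, with set of constants $P$ and set of modal nodes $I$. For $i\in I$ let $i'$ be the child of $i$. Put $\psi_i:=\lfloor i'\rfloor$ if $i$ is a diamond and $\psi_i:=\neg\lfloor i'\rfloor$ if it is a box. Thus the owner of $i$ wins $(w,i)$ iff $w\vDash\Diamond\psi_i$. Define
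\begin{gather*}
T(w):=\{i:w\vDash\rd\psi_i\},\qquad D(w):=\{i:w\vDash\Diamond\psi_i\},\\
H(w):=\bigcup\{T(v):w\prec v\}.
\end{gather*}
Then $H(w)\subseteq D(w)\subseteq T(w)$. The sets $H$ and $T$ are constant on clusters, and $w\sqsubseteq v$ implies $T(v)\subseteq T(w)$.

The \emph{targets} are $\varphi$ and the $\psi_i$. Each target $\psi$ comes with a player $J$ and a node $\alpha$ such that $w\vDash\psi$ iff $J$ wins $(w,\alpha)$: Eloise and the root for $\varphi$, and the owner of $i$ and $i'$ for $\psi_i$.

\begin{definition}
Let $B$ be a clique and $Q\subseteq S\subseteq I$. The game $G(B,Q,S)$ is the evaluation game on $B$, except that the owner of a modal node $i$ wins at once if $i\in Q$, and loses at once if $i\notin S$. The nodes in $S\setminus Q$ are \emph{active}. For a target $\psi$ with player $J$ and node $\alpha$, we write $B,w\Vdash_{Q,S}\psi$ if $J$ wins $(w,\alpha)$ in this game.
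\end{definition}

The next lemma is a game-theoretic version of the principle, central to \cite{FP}, that a cluster can be evaluated from the formulas true above it.

\begin{lemma}\label{lem:local}
Let $B$ be a nonempty subset of a cluster of $M$ and $Q\subseteq S\subseteq I$. Suppose that either
\begin{enumerate}
\item $B$ is the whole cluster, and $H(w)=Q$ and $T(w)\subseteq S$ for $w\in B$; or
\item $D(w)=Q$ for all $w\in B$.
\end{enumerate}
Then for every target $\psi$ and $w\in B$, we have $w\vDash_M\psi$ iff $B,w\Vdash_{Q,S}\psi$.
\end{lemma}

\begin{proof}
In both cases $Q\subseteq D(w)\subseteq S$ on $B$, so each position that has been made terminal is awarded to its winner in $M$. Moreover, if $i$ is active, then every successor of $w\in B$ satisfying $\psi_i$ lies in $B$. Hence a winning strategy on $M$, for either player, never chooses to leave $B$ at an active node. It is therefore also winning in $G(B,Q,S)$.\qed
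\end{proof}

There are doubly exponentially many cliques up to bisimulation, so we cannot afford to list them. We describe them in bulk instead.

\begin{definition}
A \emph{pattern} of length $r\geq1$ is a tuple $(\gamma_1,\dots,\gamma_r;\delta)$ of sets of colours such that any two $\gamma_l$ are equal or disjoint, no set is listed more than twice among the $\gamma_l$, and a set listed twice is contained in $\delta$. A pointed clique $(B,w)$ \emph{matches} the pattern if there are distinct points $u_1=w,u_2,\dots,u_r$ of $B$ such that each $u_l$ satisfies $\gamma_l$ and all remaining points satisfy $\delta$.
\end{definition}

\begin{example}
The pattern $(p;\neg p)$ says that $w$ is the only point satisfying $p$. The pattern $(p,p;\top)$ says that $w$ and at least one other point satisfy $p$.
\end{example}

\begin{lemma}\label{lem:match}
A pointed clique matches $(\gamma_1,\dots,\gamma_r;\delta)$ iff it satisfies
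\begin{align*}
\gamma_1\wedge\Box(\gamma_1\to\delta)&\wedge\rb\Big(\delta\vee\bigvee_l\gamma_l\Big)\wedge\bigwedge_l\rd\big(\gamma_l\wedge\Box(\gamma_l\to\delta)\big)\\
&\wedge\bigwedge_{\gamma_l\text{ listed twice}}\rd(\gamma_l\wedge\Diamond\gamma_l).
\end{align*}
\end{lemma}

\begin{proof}
In a match, any point other than $u_l$ that satisfies $\gamma_l$ also satisfies $\delta$, and the formula follows. Conversely, for each set $\gamma_l$ listed once choose a point satisfying $\gamma_l\wedge\Box(\gamma_l\to\delta)$, and for each set listed twice choose two points satisfying it. We may do so with $u_1=w$. These points are distinct. Any other point satisfies $\delta$ or some $\gamma_l$, and hence $\delta$.\qed
\end{proof}

\begin{proposition}\label{prop:patterns}
Let $Q\subseteq S\subseteq I$, let $d=|S\setminus Q|$, and let $\psi$ be a target. There is a set $\Pi^{Q,S}_\psi$ of $n^{O(d+1)}$ patterns, each of length at most $2d+1$, such that $B,w\Vdash_{Q,S}\psi$ iff $(B,w)$ matches one of them.
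\end{proposition}

\begin{proof}
Let $J$ and $\alpha$ be the player and node of $\psi$. One-point cliques are covered by a single pattern $(\gamma_1;\varnothing)$. Call $(B,w)$ a \emph{sample} if $B,w\Vdash_{Q,S}\psi$, $|B|\geq2$, and each colour present in $B$ occurs exactly once or exactly three times. Changing the multiplicity of a repeated colour to three gives a bisimilar clique. This affects neither the winners of the game nor, by Lemma~\ref{lem:match}, the patterns matched. So it suffices to find patterns that cover all samples and are matched only when $B,w\Vdash_{Q,S}\psi$.

\smallskip\noindent\emph{Marking a sample.}
Fix an invariant map $s$ for $J$ in $G(B,Q,S)$ as in Lemma~\ref{lem:sig}, and a linear order on $B$ that begins with $w$. For each active $i$, sort the points $v$ by $s(v,i')$, increasingly if $J$ owns $i$ and decreasingly otherwise, breaking ties by the fixed order. Let $a_i,b_i$ be the first two points.

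The \emph{hubs} are the $2d$ symbols $(i,\mathsf a)$ and $(i,\mathsf b)$. In this sample they name the positions $(a_i,i')$ and $(b_i,i')$, and $s(h)$ denotes the value of $s$ at the position named by $h$. The hub \emph{of} $(v,i)$ is $(i,\mathsf a)$ if $v\neq a_i$, and $(i,\mathsf b)$ if $v=a_i$. It always names a legal move, and one that minimises $s$ when $J$ owns $i$. Hence:
\begin{itemize}
\item[(i)] if $s(v,i)$ is finite, then the move from $(v,i)$ to its hub is good;
\item[(ii)] if $J$ does not own $i$, then $s(z,i')\leq s(i,\mathsf a)$ for all $z$, and $s(z,i')\leq s(i,\mathsf b)$ for all $z\neq a_i$.
\end{itemize}
\emph{Mark} $w$ and all $a_i,b_i$, and list the marked points without repetition as $u_1=w,\dots,u_r$. Since $s$ is invariant, a marked point is the first or second of its colour in the fixed order. So at most two points of each colour are marked.

\smallskip\noindent\emph{Profiles.}
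The \emph{profile} of the sample records:
\begin{itemize}
\item the number $r$, and the indices of the $a_i$ and $b_i$ among $u_1,\dots,u_r$;
\item the hubs $h$ with $s(h)$ finite, and all comparisons $s(h)\geq_k s(h')$ between them;
\item a binary decision tree, querying constants, that separates the marked colours and has one leaf for each of them, together with the leaf reached by each $u_l$.
\end{itemize}
The comparisons are determined by the sorted list of these hubs and the first coordinate, if any, at which each two neighbours differ. The tree has at most $r\leq2d+1$ leaves. Thus a profile is specified by $O(d+1)$ numbers of magnitude $O(n)$, and there are $n^{O(d+1)}$ profiles.

Given a profile that occurs, let $\gamma_l$ be the set of colours of $u_l$ in all samples with that profile, and let $\delta$ be the set of colours of their unmarked points. If $u_l$ and $u_{l'}$ reach different leaves, then $\gamma_l$ and $\gamma_{l'}$ are disjoint. If $l\neq l'$ and they reach the same leaf, then they have the same colour in each sample, and the third point of that colour is unmarked; so $\gamma_l=\gamma_{l'}\subseteq\delta$. Thus $(\gamma_1,\dots,\gamma_r;\delta)$ is a pattern, and every sample with this profile matches it.

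\smallskip\noindent\emph{Mixing samples.}
Suppose that $(B',w')$ matches this pattern through $u'_1,\dots,u'_r$. Use the indices in the profile to define $a'_i,b'_i$, and hence the hub of each active position over $B'$. For every $v\in B'$ choose a sample with this profile, the \emph{donor} of $v$, and in it a point $\hat v$ of the same colour as $v$. We take $\hat v=u_l$ if $v=u'_l$, and $\hat v$ unmarked otherwise. Let $s_v$ be the map $s$ of the donor. Call $(v,\beta)$ \emph{safe} if $s_v(\hat v,\beta)$ is finite. The position $(w',\alpha)$ is safe, and safe terminal positions are won by $J$.

Let $J$ play in $G(B',Q,S)$ by copying a good move of the donor at non-modal nodes, and by moving to the hub at active nodes. From a safe position, every non-modal move of the play is good in the donor, and so preserves safety. Consider a modal move from a safe position $(v,i)$ to $(z,i')$, and let $h$ be the hub of $(v,i)$. It is also the hub of $(\hat v,i)$. By (i), $s_v(h)$ is finite, hence so is $s_z(h)$, as the donors have the same profile. Moreover,
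\begin{equation}\label{eq:hub}
s_z(\hat z,i')\leq s_z(h).
\end{equation}
Indeed, if $J$ made the move, then $h$ names $(\hat z,i')$ in the donor of $z$. Otherwise we apply (ii), noting that if $h=(i,\mathsf b)$ then $z\neq v=a'_i$, and so $\hat z\neq a_i$. Thus all positions of the play are safe.

An infinite play with finitely many modal moves ends in a sequence of good moves of one donor, so $J$ wins it. Otherwise, let $h_1,h_2,\dots$ be the hubs of its modal moves, and let $k$ be the least priority seen infinitely often. Discard an initial segment so that no smaller priority occurs. Between the moves with hubs $h_t$ and $h_{t+1}$ the play stays at one point $z$. By \eqref{eq:hub}, the goodness of the intermediate moves, and (i), we obtain $s_z(h_t)\geq_k s_z(h_{t+1})$. The inequality is strict if $k$ favours the opponent and occurs in this stretch. These comparisons are part of the profile, so they all hold in one fixed sample. As there are finitely many hubs, only finitely many of the comparisons are strict. Hence $k$ favours $J$, and $B',w'\Vdash_{Q,S}\psi$.\qed
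\end{proof}

Let $\lambda^{Q,S}_\psi$ be the disjunction of the formulas of Lemma~\ref{lem:match} over $\Pi^{Q,S}_\psi$. Let $\lambda^{Q,S}_\psi[\xi]$ result from it by replacing each $\Diamond\eta$ by $\Diamond(\xi\wedge\eta)$. If, among the points $v\sqsupseteq w$, the formula $\xi$ holds exactly on the cluster $C$ of $w$, then
\begin{equation}\label{eq:rel}
w\vDash\lambda^{Q,S}_\psi[\xi]\quad\text{iff}\quad C,w\Vdash_{Q,S}\psi.
\end{equation}

\section{Evaluation by levels}\label{sec:levels}

For $R\subseteq S\subseteq I$ we define a formula $E^S_R\in\Lt$ that expresses $T(w)=R$, \emph{provided} that $T(w)\subseteq S$. The recursion is on the \emph{rank} $|R|+|S|$. It is arranged so that whenever we pay for $d$ active nodes, the rank drops by at least $d$.

\begin{definition}\label{def:E}
For $Q\subseteq R\subseteq S\subseteq I$ and a target $\psi$, define:
\begin{itemize}
\item $\out^R_Q:=\bigwedge\{\neg E^R_{Q'}:Q'\subseteq Q,\ Q'\neq R\}$, and $N_R:=\out^R_R$.
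\item $\cov^R_Q:=\bigwedge_{i\in Q}\Diamond\bigvee\{E^R_{Q'}:i\in Q'\subseteq Q,\ Q'\neq R\}$.
\item $\fin^{R,S}_\psi$ lists the subsets $Q$ of $R$ in order of non-increasing size, and asserts $\lambda^{Q,S}_\psi[\out^R_Q]$ for the first $Q$ such that $\cov^R_Q$ holds. We write it as a nested conditional, so that each $\cov^R_Q$ occurs at most twice and each $\lambda^{Q,S}_\psi[\out^R_Q]$ once.
\item $X_R:=\bigvee_{i\in R}\big(\neg\Diamond\xi_i\wedge\Box(N_R\to\Diamond\xi_i)\big)$, where $\xi_i:=N_R\wedge\fin^{R,R}_{\psi_i}$.
\end{itemize}
Put $E^R_R:=N_R$. For $R\subsetneq S$, let $E^S_R$ be the conjunction of $N_R$ and
\begin{gather}
\rb\bigwedge_{Q\subsetneq R}(E^S_Q\leftrightarrow E^R_Q),\tag{a}\\
\rb\Big(N_R\to\rd\Big(N_R\wedge\rb\Big(N_R\to\bigwedge_{i\in S\setminus R}\neg\fin^{R,S}_{\psi_i}\Big)\Big)\Big),\tag{b}\\
\bigwedge_{i\in S\setminus R}\ \bigwedge_{(\gamma_1,\dots,\gamma_r;\delta)\in\Pi^{R,S}_{\psi_i}}\neg\tg\{\gamma_l\wedge N_R\wedge\neg X_R:1\leq l\leq r\}.\tag{c}
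\end{gather}
\end{definition}

Call $w$ \emph{$R$-sound} if for all $v\sqsupseteq w$ and $Q\subsetneq R$ we have $v\vDash E^R_Q$ iff $T(v)=Q$. In that case $N_R$ holds at $v\sqsupseteq w$ iff $T(v)$ is not a proper subset of $R$. Call $w$ \emph{$R$-final} if it satisfies $N_R$ and no $v\succ w$ does. Clause (b) will prevent a new $\psi_i$ from appearing in an $R$-final cluster, and clause (c) will prevent it from appearing further down.

\begin{lemma}\label{lem:fin}
Let $R\subseteq S$, and let $w$ be $R$-sound and satisfy $N_R$.
\begin{enumerate}
\item If $w$ is $R$-final and $T(w)\subseteq S$, then $w\vDash\fin^{R,S}_\psi$ iff $w\vDash\psi$.
\item If $w\vDash X_R$, then $w$ is $R$-final.
\item If $T(w)=R$ and $w\nvDash X_R$, then $D(w)=R$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The points $v\sqsupseteq w$ with $T(v)\subsetneq R$ are exactly those with $v\succ w$. Hence $H(w)\subseteq R$, the formula $\cov^R_{H(w)}$ holds at $w$, and $w\vDash\cov^R_Q$ implies $Q\subseteq H(w)$. So the conditional selects $Q=H(w)$. For this $Q$, the formula $\out^R_Q$ holds on the cluster of $w$ and fails at every $v\succ w$. Now apply \eqref{eq:rel} and Lemma~\ref{lem:local}.1.

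2. Let the $i$th disjunct hold at $w$, and let $v\sqsupset w$ satisfy $N_R$. Then $v$ has a successor $u$ satisfying $\xi_i$. Since $w\nvDash\Diamond\xi_i$, weak transitivity forces $u=w$. So $v$ is in the cluster of $w$.

3. Suppose that $i\in R\setminus D(w)$. Then $w$ is the only point $\sqsupseteq w$ that satisfies $\psi_i$. Every $v\sqsupset w$ satisfying $N_R$ has $T(v)=R\ni i$, and therefore $v\sqsubset w$. So the cluster of $w$ consists of $R$-final points. By the first item, $w$ is the only point $\sqsupseteq w$ that satisfies $\xi_i$. Thus the $i$th disjunct of $X_R$ holds at $w$.\qed
\end{proof}

\begin{lemma}\label{lem:E}
If $R\subseteq S$ and $T(w)\subseteq S$, then $w\vDash E^S_R$ iff $T(w)=R$.
\end{lemma}

\begin{proof}
We use induction on rank. The case $R=S$ is immediate from the induction hypothesis, so let $R\subsetneq S$. If $w$ is $R$-sound, then (b) says that no $R$-final $v\sqsupseteq w$ satisfies any $\fin^{R,S}_{\psi_i}$ with $i\in S\setminus R$. By Lemma~\ref{lem:fin}.1, this means that no such $v$ satisfies any such $\psi_i$.

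Suppose that $T(w)=R$. By the induction hypothesis, $w$ is $R$-sound and satisfies $N_R$ and (a). It satisfies (b) by the remark above. If (c) fails for some $i\in S\setminus R$ and some pattern, then Lemma~\ref{lem:tangle} gives distinct $u_1,\dots,u_r\sqsupseteq w$ in one cluster with $u_l\vDash\gamma_l\wedge N_R\wedge\neg X_R$. Each has $T(u_l)=R$, and so $D(u_l)=R$ by Lemma~\ref{lem:fin}.3. The clique $B=\{u_1,\dots,u_r\}$, pointed at $u_1$, matches the pattern. Hence $B,u_1\Vdash_{R,S}\psi_i$, and $u_1\vDash\psi_i$ by Lemma~\ref{lem:local}.2. This contradicts $i\notin T(w)$.

Conversely, suppose that $w\vDash E^S_R$. By (a) and the induction hypothesis, $w$ is $R$-sound. As $w\vDash N_R$, it remains to show that $T(w)\subseteq R$. If not, let $v\sqsupseteq w$ be maximal with $T(v)\not\subseteq R$, and let $C$ be its cluster. Then $H(v)\subseteq R$ and $N_R$ holds on $C$. Moving within $C$, we may assume that $v\vDash\psi_i$ for some $i\in S\setminus R$.

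By (b), $v$ is not $R$-final, so some $u\succ v$ satisfies $N_R$. Then $T(u)=R$, whence $H(v)=R$. No point of $C$ is $R$-final, so $X_R$ fails on $C$ by Lemma~\ref{lem:fin}.2. By Lemma~\ref{lem:local}.1 we have $C,v\Vdash_{R,S}\psi_i$, so $(C,v)$ matches a pattern in $\Pi^{R,S}_{\psi_i}$. By Lemma~\ref{lem:tangle}, the corresponding tangle holds at $w$, contradicting (c).\qed
\end{proof}

The \emph{weight} of one of these formulas is its size when each set of colours is counted as a single symbol.

\begin{lemma}\label{lem:weight}
There is an absolute constant $c$ such that $E^S_R$ has weight at most $(2n^c)^{|R|+|S|}$.
\end{lemma}

\begin{proof}
Let $t=|R|+|S|$. For $t=0$ the formula is $\top$. For $t\geq1$, unfold Definition~\ref{def:E} until formulas $E$ of smaller rank are reached. We claim that, for a suitable $c$, there are at most $n^{ck}$ occurrences of such formulas of rank $t-k$, for each $k\geq1$, and at most $n^{ct}$ other symbols.

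The latter bound follows from Proposition~\ref{prop:patterns}, and the former is clear when $R=S$. Let $R\subsetneq S$. Clause (a) contains a bounded number of copies of $E^S_Q$ and $E^R_Q$ for each $Q\subsetneq R$. Their ranks are $t-|R\setminus Q|$ and $t-|S\setminus Q|$, so they contribute $n^{O(k)}$ occurrences of rank $t-k$.

All other occurrences lie in some $\out^R_Q$ or $\cov^R_Q$. Each of these two formulas occurs $n^{O(|S\setminus Q|)}$ times in (b). It occurs $n^{O(|R\setminus Q|+1)}$ times in $X_R$, while $N_R$ and $X_R$ occur $n^{O(|S\setminus R|)}$ times in (c). So it occurs $n^{O(|S\setminus Q|)}$ times in all. Now $E^R_{Q'}$ has rank $t-k$ for $k=|S\setminus Q'|$. It appears only in those $\out^R_Q$ and $\cov^R_Q$ with $Q'\subseteq Q\subseteq R$, at most $n$ times in each. There are at most $2^k$ such $Q$, each with $|S\setminus Q|\leq k$, and at most $n^k$ choices of $Q'$. This proves the claim.

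By induction, the weight is at most $n^{ct}+\sum_{k=1}^tn^{ck}(2n^c)^{t-k}=(2n^c)^t$.\qed
\end{proof}

By Lemma~\ref{lem:local}.2 with $B=\{w\}$, the truth of $\varphi$ at a point with $D(w)=R$ depends only on its colour. Let $\kappa_R$ be the set of colours for which it is true, and define
\[
\chi(\varphi):=\bigvee_{R\subseteq I}\Big(E^I_R\wedge\big((X_R\wedge\fin^{R,R}_\varphi)\vee(\neg X_R\wedge\kappa_R)\big)\Big).
\]

\begin{theorem}\label{thm:upper}
Let $\varphi\in\Lmu$ have size $n\geq2$, with $k$ constants and $m$ modal nodes. Then $\varphi$ and $\chi(\varphi)\in\Lt$ are equivalent over all weakly transitive frames and all topological spaces, and
\[
|\chi(\varphi)|\leq 2^k\,n^{O(m+1)}\leq2^{O(n\log n)}.
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:fmp} it suffices to consider a point $w$ of a finite irreflexive model. By Lemma~\ref{lem:E}, $E^I_R$ holds at $w$ exactly for $R=T(w)$, and for this $R$ the point $w$ is $R$-sound and satisfies $N_R$. By Lemma~\ref{lem:fin}, $\varphi$ agrees at $w$ with $\fin^{R,R}_\varphi$ if $X_R$ holds, and with $\kappa_R$ otherwise. By Proposition~\ref{prop:patterns} and Lemma~\ref{lem:weight}, $\chi(\varphi)$ has weight $n^{O(m+1)}$. Finally, each set of colours is defined by a formula of size $O(n2^k)$.\qed
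\end{proof}

\section{Counting tangles}\label{sec:count}

We now show that the factor $\log n$ in the exponent is necessary. The argument uses the fact that an irreflexive point cannot be the only witness for two arguments of a tangle. For $n\geq1$, let
\[
\zeta_n:=\nu y.\Big(\bigwedge_{k=0}^n\rd(l_k\wedge y)\wedge\rd\Big(p_0\wedge\mu x.\Big(y\wedge\Big(q_{n+1}\vee\bigvee_{i=1}^n\big(q_i\wedge\Diamond(p_i\wedge x)\big)\Big)\Big)\Big)\Big).
\]
This formula has size $O(n)$. We use only colours of the form $\{l_k,p_i,q_j\}$, written $(k,i,j)$ and regarded as an edge from $i$ to $j$ with label $k$. If $v$ is a maximal point satisfying $\zeta_n$, then all the witnesses required by $\zeta_n$ lie in the cluster of $v$. So this cluster contains every label, and its edges include a walk from $0$ to $n+1$.

\begin{theorem}\label{thm:count}
If $\chi\in\Lt$ is equivalent to $\zeta_n$ over finite, irreflexive, weakly transitive frames, then $\chi$ has at least $n!$ distinct subformulas of the form $\tg\Gamma$.
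\end{theorem}

\begin{proof}
Let $\pi$ range over the permutations of $\{0,\dots,n+1\}$ that fix $0$ and $n+1$. For $0\leq k\leq n$, let $L_k$ be the set of colours with label $k$, and let $K^\pi_k$ be the set of colours whose edge leaves $\{\pi(0),\dots,\pi(k)\}$. Let $C_\pi$ be the clique with one point of each colour $c^\pi_k:=(k,\pi(k),\pi(k+1))$; we identify its points with their colours. Then $c^\pi_k$ is the only point of $C_\pi$ in $L_k$, and the only one in $K^\pi_k$. Since $C_\pi$ is a post-fixed point, $\zeta_n$ holds on it in any model containing it.

Call a model \emph{negative} if $\zeta_n$ holds nowhere in it. Call a clique \emph{deficient} if it misses some $L_k$ or some $K^\pi_k$; every one-point clique is deficient. By taking a finite disjoint union, choose a negative model $M$ in which every subformula of $\chi$ that is satisfiable in a negative model is satisfied. Let $M_C$ be $M$ with the clique $C$ added below all its points. If $C$ is deficient, then $M_C$ is negative.

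For a subformula $\xi$ of $\chi$, obtain a propositional formula $\xi^\circ$ as follows. Replace an outermost $\Diamond\eta$ by $\top$ if $\eta$ is satisfied in $M$, replace an outermost $\tg\Gamma$ by $\top$ if it is satisfied in $M$, and replace the remaining outermost diamonds and tangles by $\bot$. Those replaced by $\top$ hold on $C$ in every $M_C$. Those replaced by $\bot$ fail throughout every negative model. Hence $\xi$ and $\xi^\circ$ agree on $C$ in $M_C$ whenever $C$ is deficient. In particular, no colour satisfies $\chi^\circ$.

Fix $\pi$. As $\chi$ holds on $C_\pi$ in $M_{C_\pi}$, there is a minimal subformula $\xi$ that disagrees with $\xi^\circ$ there. It is a diamond or a tangle, with $\xi^\circ=\bot$, and it is true somewhere in $C_\pi$. If $\xi=\Diamond\eta$, then $\eta$ fails throughout $M$, so it holds at some $c\in C_\pi$. By minimality $c$ satisfies $\eta^\circ$, so $\eta$ is satisfied in the negative model $M_{\{c\}}$, which is impossible. Thus $\xi=\tg\Gamma$, and its extension is a nonempty subset of $C_\pi$. Identify each $\eta\in\Gamma$ with the set of colours satisfying $\eta^\circ$. We make two observations.

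First, every member of $\Gamma$ meets $C_\pi$, and no point $c$ is the only point of $C_\pi$ in two members. For such a $c$ would lie in the extension of $\xi$, and would then need a successor in $C_\pi$ belonging to one of the two.

Second, if $A$ is one of the sets $L_k$ or $K^\pi_k$, then some member of $\Gamma$ is contained in $A$. Otherwise, let $C$ have two points of each colour outside $A$. Every point of $C$ has, for each member of $\Gamma$, a successor in $C$ belonging to it. So $\xi$ holds in the negative model $M_C$, a contradiction.

Any member contained in $L_k$ or in $K^\pi_k$ meets $C_\pi$ exactly in $c^\pi_k$. It follows that there is a unique member $\gamma_k\subseteq L_k$, and that $c^\pi_k\in\gamma_k\subseteq K^\pi_k$. Note that $\gamma_k$ depends only on $\Gamma$. If the same $\Gamma$ arises from $\pi'$, then $c^{\pi'}_k\in K^\pi_k$, so $\pi'(k)\in\{\pi(0),\dots,\pi(k)\}$ for all $k$. This forces $\pi'=\pi$.\qed
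\end{proof}

Theorems~\ref{thm:fmp}, \ref{thm:upper} and~\ref{thm:count} together give our main result.

\begin{theorem}\label{thm:main}
Over the class of all topological spaces, and over the class of all weakly transitive frames, the worst-case size of a smallest $\Lt$-formula equivalent to an $\Lmu$-formula of size at most $n$ is $2^{\Theta(n\log n)}$. The same holds if $\Lt$-formulas are measured by their number of distinct subformulas.
\end{theorem}

\section{Transitive frames}\label{sec:trans}

Theorem~\ref{thm:count} says nothing about transitive frames or metric spaces. Here we show that $2^{\Omega(n\log n)}$ symbols are needed even when there are no proper clusters. Let $\mathcal K$ be either the class of finite strict partial orders or the class of finite reflexive partial orders. All models in this section are based on $\mathcal K$.

Our formula describes a lock that each of the users $j\in[n]:=\{1,\dots,n\}$ may acquire once. With constants $o,p_j,q_j$, put
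\begin{gather*}
y_j:=\Diamond(p_j\wedge o\wedge x),\qquad\bar y_j:=\Box(\neg p_j\vee o\vee x),\\
z_j:=\Diamond(q_j\wedge y_j),\qquad\bar z_j:=\Box(\neg q_j\vee\bar y_j),\\
\lock_n:=\mu x.\Big(\Big(o\wedge\bigwedge_j(p_j\vee\bar y_j\vee z_j)\Big)\vee\Big(\neg o\wedge\bigvee_j(\neg p_j\wedge y_j\wedge\bar z_j)\Big)\Big).
\end{gather*}
It has size $O(n)$. We use the colours $j^+:=\{p_j,o\}$, $j^-:=\{p_j\}$ and $\la a\ra:=\{q_j:j\in a\}$ for $a\subseteq[n]$. Let $Mc$ be $M$ with a new least point of colour $c$.

\begin{definition}
\emph{Admissible} models, each with a \emph{status} $(Y,Z)$ where $Z\subseteq Y\subseteq[n]$, are generated as follows.
\begin{itemize}
\item The empty model has status $(\varnothing,\varnothing)$.
\item For a disjoint union, take the componentwise union of the statuses.
\item The \emph{request} $M\mapsto Mj^+j^-$ adds $j$ to $Y$ if $Y=Z$, and otherwise leaves the status unchanged.
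\item The \emph{release} $M\mapsto M\la a\ra$ adds $a\cap Y$ to $Z$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:lock}
If $M$ is admissible with status $(Y,Z)$, then $\lock_n$ holds at the root of $M\la\varnothing\ra$ iff $Y\neq Z$.
\end{lemma}

\begin{proof}
Interpret $x$ as $\lock_n$. We show by induction on $M$ that each of $p_j\wedge o\wedge x$ and $p_j\wedge\neg o\wedge\neg x$ is satisfied in $M$ iff $j\in Y$, and each of $q_j\wedge y_j$ and $q_j\wedge\neg\bar y_j$ is satisfied in $M$ iff $j\in Z$. The constructions do not affect truth at old points, so unions are clear. At the new point of a release, both $y_j$ and $\neg\bar y_j$ express $j\in Y$, as required.

At the two new points of a request by $j$, the formulas $y_i,\bar y_i,z_i,\bar z_i$ with $i\neq j$ express $i\in Y$, $i\notin Y$, $i\in Z$ and $i\notin Z$. The clauses for $j$ are switched off by $p_j$. So $x$ holds at $j^+$ iff $Y\setminus Z\subseteq\{j\}$, iff $x$ fails at $j^-$. If $j\notin Y$, this condition means $Y=Z$; if $j\in Y$, nothing changes. This completes the induction. The same reading of the four formulas at the root of $M\la\varnothing\ra$ proves the lemma.\qed
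\end{proof}

Fix $\chi\in\Lt$ equivalent to $\lock_n$ over $\mathcal K$. By considering a maximal point of its extension, one sees that $\tg\Gamma$ is equivalent to $\Diamond\bigwedge\Gamma$ on reflexive orders. On strict orders it is $\rd\xi$ if $\Gamma=\{\xi\}$, and $\bot$ if $|\Gamma|\geq2$. So, without increasing the total number of diamonds and tangles, we may assume that $\chi$ is built from Booleans and primitive diamonds, each of them \emph{strict} or \emph{reflexive}. From now on, nodes are nodes of $\chi$, and \emph{inside $v$} means in the subtree rooted at $v$, including $v$.

The \emph{state} of $M$ is the set $\sigma$ of modal nodes whose argument is satisfied in $M$. At the root of $Mc$, a modal node is true iff it belongs to $\sigma$, or it is reflexive and its argument is true there. So the value of every node at that point depends only on $(\sigma,c)$. The same is true of the state of $Mc$, which we denote by $\sigma c$. Note that $\sigma\subseteq\sigma c$, and that the state of a disjoint union is the union of the states.

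\begin{definition}
For $U\subseteq[n]$, the \emph{$U$-colours} are all the $j^\pm$ and the $\la a\ra$ with $a\cap U=\varnothing$. A \emph{$U$-configuration} is a pair of states $\rho\subseteq\sigma$ such that:
\begin{itemize}
\item $\sigma$ is the state of an admissible model with status $(U,U)$;
\item $\rho$ is the state of an admissible model with $Y\neq Z$;
\item $\rho c=\rho$ for every $U$-colour $c$.
\end{itemize}
A node is \emph{exposed} if none of its proper ancestors is in $\sigma$. A \emph{token} is an exposed node in $\sigma\setminus\rho$. A state is \emph{reachable} if it has the form $\sigma c_1\cdots c_t$, where $t\geq0$ and the $c_i$ are $U$-colours.
\end{definition}

\begin{lemma}\label{lem:frozen}
Let $v$ be an exposed node with no token inside it, $\tau$ a reachable state and $c$ a $U$-colour. Then $v$ has the same value at $(\tau,c)$ as at $(\rho,c)$, and $v\in\tau$ iff $v\in\rho$. Consequently, every configuration has a token.
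\end{lemma}

\begin{proof}
We use induction on $v$; only the modal case needs an argument. If $v\in\sigma$, then $v\in\rho$, and $v$ is true in both cases. If $v\notin\sigma$, then its argument is exposed. That argument is false at every $(\rho,c)$, since $v\notin\rho=\rho c$. By the induction hypothesis it is false at every $(\tau,c)$. So $v$ never enters a reachable state, and it is false in both cases.

By Lemma~\ref{lem:lock}, the root of $\chi$ has different values at $(\sigma,\la\varnothing\ra)$ and $(\rho,\la\varnothing\ra)$. So there is a token inside it.\qed
\end{proof}

We produce configurations as follows. Take an admissible model with status $(U,U)$ and state $\sigma$, and let $j\notin U$. Apply a request by $j$, followed by further requests until no request changes the state. Call the resulting state $\sigma_j$. The status is now $(U\cup\{j\},U)$, and $\sigma_ji^+=\sigma_ji^-=\sigma_j$ for all $i$.

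Let $\rho_j$ be the union of the states of \emph{all} admissible models with status $(U\cup\{j\},U)$. It is itself such a state, being attained by a finite disjoint union. This status is preserved by requests, and by releases $\la a\ra$ with $j\notin a$. Hence the colours of these operations fix $\rho_j$, and
\begin{equation}\label{eq:dead}
\sigma_j\la a\ra\subseteq\rho_j\quad\text{whenever }j\notin a.
\end{equation}
If instead $j\in a$, then $(\rho_j,\ \rho_j\cup\sigma_j\la a\ra)$ is a $(U\cup\{j\})$-configuration. We call it the \emph{$(j,a)$-successor} of $\sigma$.

\begin{lemma}\label{lem:shrink}
Let $(\rho,\sigma)$ be a $U$-configuration with $\ell$ tokens, where $N:=n-|U|\geq1$. For some $j\in a\subseteq[n]\setminus U$, the $(j,a)$-successor of $\sigma$ has at most $65\ell/\sqrt N$ tokens.
\end{lemma}

\begin{proof}
Choose $(j,a)$ uniformly among the $N2^{N-1}$ possible pairs. We call the tokens of the successor \emph{new}; otherwise our terminology refers to $(\rho,\sigma)$. Call a modal node \emph{live} if it is exposed, is not in $\sigma$, and has a token inside it. A new token is exposed and lies in $\sigma_j\la a\ra\setminus\sigma$, so it is live by Lemma~\ref{lem:frozen}.

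Group the live nodes according to the set of tokens inside them, and call the groups \emph{tracks}. Any two of these sets are nested or disjoint, so there are fewer than $2\ell$ tracks. Each track is a chain in the syntax tree, while the new tokens are pairwise incomparable. Put $L:=\lfloor\sqrt N\rfloor$. At most $\ell/\sqrt N$ new tokens have more than $L$ tokens inside them. It therefore suffices to show that a fixed track $K$ with at most $L$ tokens contains a new token with probability at most $32L/N$.

\smallskip\noindent\emph{A track stores one bit.}
List any track as $v_1,\dots,v_r$, innermost first. For $t\geq2$, the path from $v_t$ to $v_{t-1}$ passes only through Boolean nodes, and Lemma~\ref{lem:frozen} applies to the subtrees hanging off it. So at $(\tau,c)$, for $\tau$ reachable or $\tau=\rho$ and $c$ a $U$-colour, the argument of $v_t$ is a fixed function of $c$ and the value of $v_{t-1}$. At $(\rho,c)$, both $v_{t-1}$ and this argument are false. The function thus has the form
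\begin{equation}\label{eq:track}
g_t(c)\wedge v_{t-1}.
\end{equation}
In particular, each reachable state meets the track in an initial segment. Let $e\geq1$ be largest such that each of $g_2,\dots,g_e$ holds for some colour $i^\pm$. The state $\sigma_j$ is reached by such colours and is fixed by all of them. So it meets the track either in $\varnothing$ or in $\{v_1,\dots,v_e\}$, where $e$ does not depend on $j$. The \emph{bit} of the track is $0$ in the first case and $1$ in the second.

\smallskip\noindent\emph{There are few subfunctions.}
Now let $v_1,\dots,v_r$ be $K$, and let $b(j)$ be its bit. For any $a\subseteq[n]\setminus U$ and $j\notin U$, let $f_a(j)$ be the value of the argument of $v_1$ at $(\sigma_j,\la a\ra)$. At most $2L-2$ tracks meet this argument, and each lies entirely inside it.

We compute $f_a(j)$ by a Boolean formula, working from the outside in. An exposed modal node that is not live is replaced by $\top$ if it is in $\sigma$, and by $\bot$ otherwise. A live node $v$ has the value of `$v\in\sigma_j$', disjoined with its argument if $v$ is reflexive. We replace `$v\in\sigma_j$' by the bit of the track of $v$ if $v$ is the node $v_e$ of that track, and by $\bot$ otherwise. This is harmless, since nodes of that track above $v_e$ are never in $\sigma_j$, and those below $v_e$ are in $\sigma_j$ only when $v_e$ is. In the resulting formula each bit occurs at most once, and all other leaves are determined by $a$.

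We apply Nechiporuk's argument. If $k\geq1$ bits occur, then the paths from the root to them consist of at most $2k-1$ unbranched stretches. Once $a$ is fixed, each stretch acts as one of the four unary Boolean functions. So there are at most $4^{2k-1}$ distinct functions $f_a$, and at most two if $k=0$. In either case there are at most $2^{8L-1}$.

\smallskip\noindent\emph{A track rarely survives.}
By \eqref{eq:track}, there are numbers $h_0(a),h_1(a)$, independent of $j$, such that $|K\cap\sigma_j\la a\ra|$ equals $h_1(a)$ if $b(j)=1$, and $f_a(j)\,h_0(a)$ if $b(j)=0$. For $b\in\{0,1\}$ put
\[
F_b(a):=\{a'\subseteq[n]\setminus U:f_{a'}=f_a,\ h_b(a')\geq h_b(a)\},\qquad W_b(a):=\bigcap F_b(a).
\]
Suppose that $v\in K$ is a new token for $(j,a)$. Then $v\in\sigma_j\la a'\ra\setminus\rho_j$ for every $a'\in F_{b(j)}(a)$. By \eqref{eq:dead}, each such $a'$ contains $j$. Thus $j\in W_0(a)\cup W_1(a)$.

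Fix $b$, a number $t\geq1$ and a function $f$, and consider the sets $a$ with $f_a=f$ and $|W_b(a)|\geq t$. If $a_0$ minimises $h_b$ among them, then they all contain $W_b(a_0)$. So there are at most $2^{N-t}$ of them. Summing over $f$ and $t$, we obtain
\[
\sum_a|W_b(a)|\leq2^N\sum_{t\geq1}\min(1,2^{8L-1-t})=8L\cdot2^N.
\]
Hence $K$ contains a new token for at most $16L\cdot2^N$ pairs, that is, with probability at most $32L/N$. The expected number of new tokens is therefore at most $\ell/\sqrt N+2\ell\cdot32/\sqrt N$.\qed
\end{proof}

\begin{theorem}\label{thm:trans}
Suppose that $\chi\in\Lt$ is equivalent to $\lock_n$ over finite strict partial orders, or over finite reflexive partial orders, or over the real line. Then
\[
|\chi|\geq\sqrt{(n-1)!}\,/\,65^{n-1}.
\]
Hence the optimal size of a translation from $\Lmu$ to $\Lt$ is $2^{\Theta(n\log n)}$ over each of these, and over the class of transitive frames.
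\end{theorem}

\begin{proof}
Consider first the two classes of orders. The $(n,\{n\})$-successor of the state of the empty model is an $\{n\}$-configuration with at most $|\chi|$ tokens. Apply Lemma~\ref{lem:shrink} for $N=n-1,\dots,1$. The last configuration still has a token by Lemma~\ref{lem:frozen}, so $1\leq|\chi|\prod_{N=1}^{n-1}65/\sqrt N$.

For the real line we use a construction that goes back to McKinsey and Tarski~\cite{MT}. For every finite rooted reflexive order $F$ there is a map $f$ from $(0,1)\cong\mathbb R$ onto $F$ that sends all sufficiently small punctured neighbourhoods of each $z$ onto $\{v:f(z)\sqsubseteq v\}$. If $F$ is a singleton, take the constant map. Otherwise let $v_0,\dots,v_{k-1}$ be the points other than the root. Send the middle-thirds Cantor set to the root and, by induction, map each interval removed at stage $t$ onto the order generated by $v_{t\bmod k}$.

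Taking preimages under $f$ commutes with $\Diamond$, complements and arbitrary unions. It therefore commutes with fixed points, by induction on their approximants. So formulas equivalent over $\mathbb R$ are equivalent over finite reflexive orders. The matching upper bound is Theorem~\ref{thm:upper}.\qed
\end{proof}

This also determines the cost of Dawar and Otto's theorem, whose operator is $\Diamond^\infty\Gamma:=\nu x.\bigwedge_{\xi\in\Gamma}\Diamond(\xi\wedge x)$. On finite transitive frames it agrees with $\tg\Gamma$ when $|\Gamma|\geq2$, and writing out $\tg\{\xi\}$ as $\rd\xi$ in clause (c) only changes the constant in Lemma~\ref{lem:weight}. For the lower bound, note that $\Diamond^\infty\Gamma$ is $\bot$ on finite strict orders.

Finally, $x$ occurs only under modalities in the body of $\lock_n$. Its de Jongh--Sambin fixed point in G\"odel--L\"ob logic is thus equivalent to $\lock_n$ over finite strict orders, and has size $2^{\Omega(n\log n)}$. This strengthens the exponential lower bound of~\cite{PF} for that fixed-point theorem.

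\section{Conclusion}

We have shown that replacing fixed points by tangles costs $2^{\Theta(n\log n)}$ in the worst case, which answers the question on translation size raised in~\cite{FP}. Over arbitrary spaces the cost persists even if subformulas are shared, and without sharing it is already incurred on the real line.

Two variants are not settled by our arguments. Theorem~\ref{thm:trans} counts symbols, so over transitive frames we have not determined the optimal number of distinct subformulas. Also, both lower bounds use linearly many constants, and a shorter translation may exist when the set of constants is fixed.

\end{document}
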